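# Stationary Equilibria of Large Dynamic Games: Existence and Approximation by One-Period Arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adlakha, Johari and Weintraub proved that anonymous stochastic games with decreasing returns have stationary equilibria on unbounded state spaces, and that all these equilibria have light tails. They also proved that every light-tailed stationary equilibrium is asymptotically a Markov equilibrium of the finite game. We give a short proof of all three statements under the original assumptions. The proof examines a single period of play and leaves the infinite horizon to one elementary deterministic inequality. It also gives slightly more: the tails are exponential, and the approximation holds along every sequence of initial populations converging to the equilibrium.

## 1 Introduction

In a stochastic game with many players, a Markov strategy must respond to the whole distribution of rivals' states. A *stationary equilibrium* (SE) freezes that distribution. Each player optimizes against it, and the resulting behavior must reproduce it.

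Adlakha, Johari and Weintraub (2015), henceforth AJW, justify this concept when states and payoffs are unbounded and transitions depend on the population. Their main result has two parts, and we reprove both.

1. *Approximation.* Every light-tailed SE has the asymptotic Markov equilibrium (AME) property (AJW, Section 6). The original proof shows that the population state converges almost surely at each date. It then introduces a coupled player, compares state laws and payoffs date by date, and truncates the horizon. We use none of these steps. We show that the limiting error in the value function is at most $\beta$ times the limiting error at neighboring states, which forces it to vanish.

2. *Existence and light tails.* Under convexity and decreasing returns, an SE exists and every SE is light-tailed (AJW, Section 5.4). The original proof couples infinite trajectories, finds a closed class, proves positive recurrence, and bounds moments by induction. We couple one transition and apply a fixed point theorem to one population update. No recurrence theory is needed.

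Section 2 discusses earlier work, Section 3 sets up the model, and Section 4 explains the method. Sections 5 and 6 state the results, which are proved in the appendices. The approximation theorem needs only Appendices A and C. Beyond elementary analysis and probability, we use only the strong law of large numbers and the Kakutani–Fan–Glicksberg theorem.

## 2 Related Work

The AME property and the role of light tails are due to Weintraub, Benkard and Van Roy (2008, 2011). The model and assumptions below are those of AJW. We also keep two ideas from their existence proof: quantile coupling, and comparing an optimal action with a cheaper one.

The later approximation results that we know do not cover AJW's theorem. Saldi, Başar and Raginsky (2018) allow Polish state spaces, but their deviations depend only on the player's own state, and their moduli of continuity are uniform in that state. Yang (2016) assumes bounded payoffs. He proves a one-step law of large numbers akin to our Lemma 4(b) and iterates it over time. The proofs in Guo and Laurière (2026), for population-independent transitions, and in Wang (2026), for robust games, also work with trajectories.

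The closest method is that of Motte and Pham (2022), who compare Bellman operators rather than trajectories. They obtain rates for cooperative control with compact spaces and Lipschitz data, using a limiting value function defined on all distributions. We make the comparison only at the equilibrium distribution, through a joint upper limit in the number of players and the population state. This device is the half-relaxed limit of viscosity solution theory (Barles and Perthame 1987, Barles and Souganidis 1991).

Seeking fixed points of the one-step population update goes back to Jovanovic and Rosenthal (1988). Light and Weintraub (2022) do this on compact state spaces. Exponential bounds from negative drift are classical (Hajek 1982), and the truncation that transfers them to invariant distributions is standard. Assumption 2 and the argument for it come from Doraszelski and Satterthwaite (2010).

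## 3 Preliminaries and Definitions

### 3.1 Stochastic Game Model

Players have states in $\mathcal X\subseteq\mathbb Z^d$, actions in $\mathcal A\subseteq\mathbb R^q$, and discount factor $\beta\in(0,1)$. Vectors are ordered coordinatewise, and $|\cdot|$ is the sup norm. Let $\mathfrak F$ be the set of probability distributions on $\mathcal X$, and let $\mathfrak F^{(m)}$ be the set of empirical distributions of $m-1$ points.

In the $m$-player game, a player's *population state* $g\in\mathfrak F^{(m)}$ is the empirical distribution of her opponents' states. If she is at $x$ and plays $a$, she earns $\pi(x,a,g)$ and moves to $y$ with probability $\mathbf P(y\mid x,a,g)$. Players move independently, given the history and the current actions.

A *cognizant* strategy is a map $\sigma:\mathcal X\times\mathfrak F\to\mathcal A$. It is *oblivious* if it ignores its second argument. When all opponents use a given oblivious strategy $\mu$, we write $V_m^\sigma(x,g)$ for the expected discounted payoff of a player who starts from $(x,g)$ and uses $\sigma$.

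### 3.2 Stationary Equilibrium

Let $\tilde V(x\mid\mu,f)$ be the expected discounted payoff of an oblivious strategy $\mu$ when the population argument of $\pi$ and $\mathbf P$ is held at $f$. Put
$$v_f(x)=\sup_\mu\tilde V(x\mid\mu,f),$$
and let $\mathcal P(f)$ be the set of oblivious strategies attaining this supremum at every $x$. Let $P_{\mu,f}$ be the transition matrix with $(x,y)$ entry $\mathbf P(y\mid x,\mu(x),f)$.

**Definition 1.** A pair $(\mu,f)$ is a *stationary equilibrium* if $\mu\in\mathcal P(f)$ and $fP_{\mu,f}=f$.

Fix $p>0$ and set
$$w(x)=1+\|x\|_p^p,\qquad \|g\|=\sum_xw(x)|g(x)|,\qquad \mathfrak F_p=\{f\in\mathfrak F:\|f\|<\infty\}.$$
Distributions in $\mathfrak F_p$ are called *light-tailed*.

AJW use the weight $\|x\|_p^p$. On $\mathfrak F_p$ our distance lies between theirs and three times theirs, because $\|x\|_p^p\ge1$ for $x\ne0$ and probabilities sum to one. The topology is therefore the same.

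### 3.3 Approximation

As in AJW's proof, let $f^{(m)}$ be the empirical distribution of the first $m-1$ terms of an i.i.d. sequence with law $f$.

**Definition 2.** An SE $(\mu,f)$ has the *AME property* if, for each $x$ and each sequence of cognizant strategies $\sigma_m$,
$$\limsup_{m\to\infty}\big[V_m^{\sigma_m}(x,f^{(m)})-V_m^\mu(x,f^{(m)})\big]\le0\quad\text{almost surely.}$$

## 4 Preview of Results

We will assume that a state moves by at most $M$ in one period. Define
$$B(x)=\{y\in\mathcal X:|y-x|\le M\},\qquad \Lambda u(x)=\max_{y\in B(x)}u(y).$$
Suppose that $u\ge0$ has polynomial growth and that
$$u\le h+\beta\Lambda u.\tag{1}$$
Discounting outweighs polynomial growth. Hence $u=0$ if $h=0$, and $u$ vanishes at infinity if $h$ does (Lemma 1).

We apply this fact to three quantities. In each case (1) comes from a single period of play.

| Choice of $u$ | Conclusion |
|---|---|
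| Gap between a strategy's value and the solution of Bellman's equation | Characterization of $\mathcal P(f)$ |
| Largest gain from a bounded increase in one's state | Negative drift at large states |
| Limiting gap between finite-game values and $v_f$ | The AME property |

## 5 Theory: Existence

Define the one-step correspondence
$$\Psi(f)=\{fP_{\mu,f}:\mu\in\mathcal P(f)\}.$$
Its fixed points are exactly the SE distributions. We check the hypotheses of the following theorem (Aliprantis and Border 2006, Corollary 17.55).

**Theorem 1 (Kakutani–Fan–Glicksberg).** *Let $\mathfrak C$ be a nonempty compact convex subset of a normed space. Every correspondence from $\mathfrak C$ to itself with a closed graph and nonempty convex values has a fixed point.*

### 5.1 Closed Graph

**Assumption 1 (Continuity).**

1. $\mathcal A$ is compact.
2. For some integer $M\ge1$, $\mathbf P(y\mid x,a,f)=0$ whenever $|y-x|>M$.
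3. For some $K$ and $n$, $|\pi(x,a,f)|\le K(1+|x|)^n$ for all $x,a,f$.
4. For all $x,y$, the functions $\pi(x,a,f)$ and $\mathbf P(y\mid x,a,f)$ are continuous in $a$ for each $f\in\mathfrak F$, and jointly continuous on $\mathcal A\times\mathfrak F_p$.

**Proposition 1.** *Under Assumption 1, $\Psi$ has nonempty values and a closed graph on $\mathfrak F_p$.*

### 5.2 Convexity

The game has a *finite action space* if $\mathcal A$ is the simplex of mixtures over a finite set $S$, and $\pi$ and $\mathbf P$ are linear in the mixture.

A family of laws is *stochastically* nondecreasing, nonincreasing or concave in a parameter if the expectation of each nondecreasing function has that property. It is *strictly* stochastically concave if, in addition, strictly increasing functions have strictly concave expectations.

**Assumption 2.** $\mathcal X\subseteq\mathbb Z_+$, $\mathcal A$ is a compact interval, and $\pi$ is concave and strictly decreasing in $a$. Moreover,
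$$\mathbf P(y\mid x,a,f)=\gamma_1(x,a,f)\gamma_2(y,x,f)+\gamma_3(y,x,f),$$
with $\gamma_1$ strictly increasing and strictly concave in $a$.

**Assumption 3.** $\mathcal A$ is convex. In $x$, the payoff is strictly increasing and the kernel is stochastically nondecreasing. In $a$, the payoff is concave and the kernel is stochastically concave, at least one of them strictly.

**Proposition 2.** *Let Assumption 1 hold. If the game has a finite action space, or satisfies Assumption 2 or 3, then $\Psi$ has convex values.*

### 5.3 Compactness

In this subsection $\mathcal X=\mathbb Z_+^d$.

**Assumption 4 (Decreasing returns).**

1. For each $\Delta\in\mathbb Z_+^d$, $\ \limsup_{|x|\to\infty}\sup_{a,f}[\pi(x+\Delta,a,f)-\pi(x,a,f)]\le0$.
2. The kernel factors as $\mathbf P(y\mid x,a,f)=\prod_\ell\mathbf P_\ell(y_\ell\mid x,a,f)$.
3. Each $\mathbf P_\ell$ is stochastically nondecreasing in $x$ and in $a$.
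4. Each increment law $\mathbf Q_\ell(z\mid x,a,f)=\mathbf P_\ell(x_\ell+z\mid x,a,f)$ is stochastically nonincreasing in $x$. The maximal drift $b_\ell(x,a)=\sup_f\sum_z z\,\mathbf Q_\ell(z\mid x,a,f)$ is continuous in $a$.
5. There are a compact set $\mathcal A'\subseteq\mathcal A$, a constant $K'$, and a continuous strictly increasing $\kappa:\mathbb R_+\to\mathbb R_+$ with $\kappa(0)=0$, with two properties.
   - (a) Given $x$, $f$ and $a\notin\mathcal A'$, some $a'\in\mathcal A'$ satisfies $a'\le a$ and $\pi(x,a',f)-\pi(x,a,f)\ge\kappa(|a-a'|)$.
   - (b) If $x_\ell\ge K'$, then $\sup_{a\in\mathcal A'}b_\ell(x,a)<0$.

As in AJW, a game with a finite action space need only satisfy this assumption for its pure actions $S\subset\mathbb R^q$.

**Proposition 3.** *Under Assumptions 1 and 4, there are $\theta>0$ and $L<\infty$ such that*
$$\mathfrak C=\Big\{f\in\mathfrak F:\sum_xf(x)\sum_{\ell=1}^de^{\theta x_\ell}\le L\Big\}$$
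*is a nonempty compact convex subset of $\mathfrak F_p$, satisfies $\Psi(\mathfrak C)\subseteq\mathfrak C$, and contains every SE distribution.*

### 5.4 Summary of Results

Apply Theorem 1 with Propositions 1–3, taking $\mathfrak C=\mathfrak F$ when $\mathcal X$ is finite. This gives AJW's existence result.

**Corollary 1.** *Suppose that:*

1. *Assumption 1 holds;*
2. *the game has a finite action space, or satisfies Assumption 2 or 3;*
3. *$\mathcal X$ is finite, or $\mathcal X=\mathbb Z_+^d$ and Assumption 4 holds.*

*Then an SE exists, and every SE distribution lies in $\mathfrak F_p$.*

## 6 Theory: Approximation

For an SE $(\mu,f)$ and $g\in\mathfrak F^{(m)}$, define the error
$$e_m(x,g)=\max\Big\{\sup_\sigma V_m^\sigma(x,g)-v_f(x),\ \ v_f(x)-V_m^\mu(x,g)\Big\}.$$
The two entries sum to the largest gain from deviating. So $e_m\ge0$, and no deviation gains more than $2e_m$.

Write $(m,g)\to(\infty,f)$ to mean that $m\to\infty$ and $\|g-f\|\to0$, with $g\in\mathfrak F^{(m)}$.

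**Theorem 2 (AME).** *Let Assumption 1 hold, and let $(\mu,f)$ be an SE with $f\in\mathfrak F_p$. Then, for each $x$,*
$$e_m(x,g)\to0\quad\text{as }(m,g)\to(\infty,f).$$
*In particular, $(\mu,f)$ has the AME property.*

Thus every SE has the AME property under the hypotheses of Corollary 1. The proof also covers AJW's version with payoffs depending on $m$, as shown at the end of Appendix C.

## 7 Conclusions

Existence, light tails and approximation all follow from one-period estimates and inequality (1). Light tails enter the approximation proof only in Lemma 4, which says that a large population starts near $f$ and is likely to remain near $f$ for one period. Like the original proof, ours gives no rate of convergence. We have not treated the variant with coupling through actions, which AJW sketch as an extension.

## A Existence and AME: Preliminary Lemmas

Assumption 1 holds throughout the appendices. By its parts 2 and 3, every expected discounted payoff starting from $x$ is bounded in absolute value by
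$$W(x)=K\sum_{t\ge0}\beta^t(1+|x|+tM)^n=O\big((1+|x|)^n\big).$$

**Lemma 1.** *Let $u,h:\mathcal X\to[0,\infty)$ satisfy (1), and let $u$ have polynomial growth. If $h=0$, then $u=0$. If $h(x)\to0$ as $|x|\to\infty$, then so does $u(x)$.*

*Proof.* The operator $\Lambda$ is monotone, subadditive and positively homogeneous, so
$$u\le\sum_{t<T}\beta^t\Lambda^th+\beta^T\Lambda^Tu.$$
The value $\Lambda^Tu(x)$ involves only states within distance $TM$ of $x$, so it grows at most polynomially in $T$. Hence $u\le\sum_{t\ge0}\beta^t\Lambda^th$, which gives the first claim. In the second, $h$ is bounded and each $\Lambda^th$ vanishes at infinity, so dominated convergence applies. ∎

The next lemma is standard dynamic programming. Put
$$H_u(x,a,f)=\pi(x,a,f)+\beta\sum_{y\in B(x)}\mathbf P(y\mid x,a,f)u(y),$$
and let $\mathcal A_f(x)$ be the set of maximizers of $H_{v_f}(x,\cdot,f)$. This set is nonempty by compactness and continuity.

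**Lemma 2.** *For each $f\in\mathfrak F$, the iteration $v^0=0$, $v^{k+1}(x)=\max_aH_{v^k}(x,a,f)$ converges pointwise to $v_f$, and*
$$v_f(x)=\max_aH_{v_f}(x,a,f),\qquad\mathcal P(f)=\prod_x\mathcal A_f(x).$$
*Moreover, $v_f(x)$ is continuous in $f\in\mathfrak F_p$.*

*Proof.* From $|v^{k+1}-v^k|\le\beta\Lambda|v^k-v^{k-1}|$ we get
$$|v^{k+1}(x)-v^k(x)|\le K\beta^k(1+|x|+kM)^n.$$
So $v^k(x)$ converges uniformly in $f$. The limit $v$ satisfies $|v|\le W$ and $v(x)=\max_aH_v(x,a,f)$. Maximizing a jointly continuous function over a compact set preserves continuity. Hence each $v^k(x)$, and therefore $v(x)$, is continuous on $\mathfrak F_p$.

For an oblivious $\mu$, let $J=\tilde V(\cdot\mid\mu,f)$. Conditioning on the first move gives
$$J(x)-v(x)=\big[H_v(x,\mu(x),f)-v(x)\big]+\beta P_{\mu,f}(J-v)(x).$$
The bracket is nonpositive, so Lemma 1 applied to $(J-v)^+$ gives $J\le v$. If the bracket vanishes for all $x$, Lemma 1 applied to $|J-v|$ gives $J=v$. Conversely, $J=v$ makes the bracket vanish. Since some $\mu$ maximizes $H_v$ at every state, $v=v_f$, and $\mathcal P(f)$ is as stated. ∎

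For nonnegative $g$, let $\tau_R(g)=\sum_{|y|>R}w(y)g(y)$. For nonnegative $f$ and $g$ we have
$$\|g-f\|\le\sum_{|y|\le R}w(y)|g(y)-f(y)|+\tau_R(g)+\tau_R(f).\tag{2}$$

## B Existence: Proof

### B.1 Closed Graph: Proof

*Proof of Proposition 1.* The values are nonempty by Lemma 2. Suppose that $f_k\to f$ and $g_k=f_kP_{\mu_k,f_k}\to g$ in $\mathfrak F_p$, with $\mu_k\in\mathcal P(f_k)$. Along a subsequence, $\mu_k$ converges pointwise to some $\mu$. The identities
$$v_{f_k}(x)=H_{v_{f_k}}(x,\mu_k(x),f_k),\qquad g_k(y)=\sum_{x\in B(y)}f_k(x)\mathbf P(y\mid x,\mu_k(x),f_k)$$
involve only finite sums of convergent terms. In the limit they give $\mu\in\mathcal P(f)$ and $g=fP_{\mu,f}$. ∎

### B.2 Convexity: Proof

*Proof of Proposition 2.* With a finite action space, $H_{v_f}$ is linear in $a$. So $\mathcal P(f)$ is convex, and $\Psi(f)$ is its image under a linear map. In the other two cases we show that each $\mathcal A_f(x)$, and hence $\Psi(f)$, is a singleton.

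Under Assumption 2,
$$H_{v_f}(x,a,f)=\pi(x,a,f)+c\,\gamma_1(x,a,f)+c',$$
with $c,c'$ independent of $a$. This is strictly concave in $a$ if $c>0$, and strictly decreasing if $c\le0$.

Under Assumption 3, the iterates in Lemma 2 are nondecreasing in $x$ by induction, so $v_f$ is too. Then $H_{v_f}(x,a,f)$ is strictly increasing in $x$, and so is its attained maximum $v_f(x)$. It follows that $H_{v_f}$ is strictly concave in $a$. ∎

### B.3 Compactness: Proof

Here $\mathcal X=\mathbb Z_+^d$ and Assumption 4 holds.

**Lemma 3.** *There are $\varepsilon\in(0,1]$ and $\bar K\ge0$ such that, for all $f$ and $\ell$, all $x$ with $x_\ell\ge\bar K$, and all $a\in\mathcal A_f(x)$,*
$$\sum_y\mathbf P(y\mid x,a,f)(y_\ell-x_\ell)\le-\varepsilon.$$

*Proof.* Let $I=\{0,\dots,2M\}^d$, and define
$$D(x)=\sup_{\Delta\in I,\,f}[v_f(x+\Delta)-v_f(x)],\qquad h(x)=\sup_{\Delta\in I,\,a,\,f}[\pi(x+\Delta,a,f)-\pi(x,a,f)].$$
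Both are nonnegative and have polynomial growth. By Assumption 4.1, $h$ vanishes at infinity.

Fix $f$, and take independent uniform variables $\omega_1,\dots,\omega_d$ on $(0,1)$. Let $Y_\ell(x,a)$ be the $\omega_\ell$-quantile of $\mathbf P_\ell(\cdot\mid x,a,f)$. By Assumption 4.2, $Y(x,a)$ has law $\mathbf P(\cdot\mid x,a,f)$. Stochastic order on the line is the order of quantiles. So, by Assumptions 4.3 and 4.4, $Y(x,a)$ is nondecreasing in $x$ and $a$, while $Y(x,a)-x$ is nonincreasing in $x$.

*Changing the state.* Let $\Delta\in I$ and $a\in\mathcal A_f(x+\Delta)$. We have $0\le Y(x+\Delta,a)-Y(x,a)\le\Delta$ and $Y(x,a)\in B(x)$. Therefore
$$v_f(x+\Delta)-v_f(x)\le h(x)+\beta\,\mathbb E\big[v_f(Y(x+\Delta,a))-v_f(Y(x,a))\big]\le h(x)+\beta\Lambda D(x).$$
Thus $D\le h+\beta\Lambda D$, and $D$ vanishes at infinity by Lemma 1.

*Changing the action.* Let $a\in\mathcal A_f(x)\setminus\mathcal A'$, and take $a'$ from Assumption 4.5(a). Then $Y(x,a)-Y(x,a')\in I$, so optimality of $a$ gives
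$$\kappa(|a-a'|)\le\beta\,\mathbb E\big[v_f(Y(x,a))-v_f(Y(x,a'))\big]\le\beta\Lambda D(x).$$
Hence the distance from $a$ to $\mathcal A'$ tends to zero as $|x|\to\infty$, uniformly over $f$ and $a\in\mathcal A_f(x)$.

*The drift.* We may take $K'$ to be a positive integer. Let $\mathbf 1_\ell$ be the $\ell$th unit vector. The function $b(a)=\max_\ell b_\ell(K'\mathbf 1_\ell,a)$ is continuous, and it is negative on the compact set $\mathcal A'$. So $b\le-\varepsilon$ on a neighborhood of $\mathcal A'$, for some $\varepsilon\in(0,1]$. Choose $\bar K\ge K'$ so that this neighborhood contains $\mathcal A_f(x)$ for all $f$ whenever $|x|\ge\bar K$. If $x_\ell\ge\bar K$ and $a\in\mathcal A_f(x)$, then $x\ge K'\mathbf 1_\ell$, and Assumption 4.4 gives $b_\ell(x,a)\le b(a)\le-\varepsilon$.

If Assumption 4 is imposed only on pure actions, use pure actions throughout this argument. That suffices, because $\mathcal A_f(x)$ consists of the mixtures of its pure elements and the conclusion is linear in $a$. ∎

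*Proof of Proposition 3.* Set
$$\theta=\frac{\varepsilon}{2M^2},\qquad\lambda=1-\frac{\theta\varepsilon}2,\qquad L=\frac{d\,e^{\theta(\bar K+M)}}{1-\lambda},\qquad U(x)=\sum_\ell e^{\theta x_\ell}.$$
Let $P=P_{\mu,f}$, where $f\in\mathfrak F$ and $\mu\in\mathcal P(f)$. Let $\xi$ be the increment from $x$ under $P$. If $x_\ell\ge\bar K$, then Lemma 3 and the inequality $e^s\le1+s+s^2$ for $|s|\le1$ give
$$\mathbb Ee^{\theta\xi_\ell}\le1-\theta\varepsilon+\theta^2M^2=\lambda.$$
Otherwise $x_\ell+\xi_\ell\le\bar K+M$. Summing over coordinates,
$$PU\le\lambda U+(1-\lambda)L.\tag{3}$$
Integrating (3) against $f$ shows that $\Psi(\mathfrak C)\subseteq\mathfrak C$.

The set $\mathfrak C$ is convex and contains the point mass at $0$. Its members satisfy $\tau_R(f)\le L\sup_{|y|>R}w(y)/U(y)$, and this bound tends to zero as $R\to\infty$. Every sequence in $\mathfrak C$ has a pointwise convergent subsequence. By Fatou's lemma its limit $g$ satisfies $\sum gU\le L$, and so obeys the same tail bound. By (2) the convergence is in norm, and $g\in\mathfrak C$. Thus $\mathfrak C$ is a compact subset of $\mathfrak F_p$.

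Finally, let $(\mu,f)$ be any SE. Iterating (3) gives $P^tU\le\lambda^tU+L$. Since $f=fP^t$, for every $N$ we have
$$\sum_xf(x)\min\{U(x),N\}\le\sum_xf(x)\min\{\lambda^tU(x)+L,\,N\}.$$
Letting $t\to\infty$ and then $N\to\infty$ gives $f\in\mathfrak C$. ∎

## C AME: Proof

Fix an SE $(\mu,f)$ with $f\in\mathfrak F_p$, and write $v=v_f$.

Consider a player at $x$ with population state $g\in\mathfrak F^{(m)}$, whose opponents use $\mu$. Let $G\in\mathfrak F^{(m)}$ be her population state one period later. It takes finitely many values and is independent of her own next state. Its law depends on $(m,x,g)$ but not on her action.

**Lemma 4.** *(a) $\|f^{(m)}-f\|\to0$ almost surely. (b) For each $x$, $\mathbb E\|G-f\|\to0$ as $(m,g)\to(\infty,f)$.*

*Proof.* (a) By the strong law, almost surely $f^{(m)}(y)\to f(y)$ for all $y$ and $\tau_R(f^{(m)})\to\tau_R(f)$ for all integers $R$. Apply (2) and let $R\to\infty$.

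(b) An opponent at $z$ sees the population state $g^z=g+(\delta_x-\delta_z)/(m-1)$, where $\delta$ denotes a point mass. For fixed $z$, this tends to $f$. Hence
$$\mathbb EG(y)=\sum_{z\in B(y):\,g(z)>0}g(z)\mathbf P(y\mid z,\mu(z),g^z)\longrightarrow(fP_{\mu,f})(y)=f(y).$$
As an average of $m-1$ independent indicators, $G(y)$ has variance at most $1/(m-1)$. So $\mathbb E|G(y)-f(y)|\to0$ for each $y$.

There is a constant $c$ with $w(y)\le c\,w(z)$ whenever $y\in B(z)$, because $|y_\ell|^p\le2^p(|z_\ell|^p+M^p)$. Each opponent moves by at most $M$, so $\tau_R(G)\le c\,\tau_{R-M}(g)$. Now (2) gives
$$\limsup\mathbb E\|G-f\|\le c\,\tau_{R-M}(f)+\tau_R(f).$$
Let $R\to\infty$. ∎

*Proof of Theorem 2.* Define
$$r(x,g)=\max_a|H_v(x,a,g)-H_v(x,a,f)|.$$
By joint continuity and compactness of $\mathcal A$, $r(x,g)\to0$ as $g\to f$.

Let $\sigma$ be cognizant and $a=\sigma(x,g)$. Conditioning on the first period gives
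$$V_m^\sigma(x,g)-v(x)=\big[H_v(x,a,g)-v(x)\big]+\beta\sum_{y\in B(x)}\mathbf P(y\mid x,a,g)\,\mathbb E\big[V_m^\sigma(y,G)-v(y)\big].$$
By Lemma 2, the first bracket is at most $r(x,g)$ for every $\sigma$, and at least $-r(x,g)$ for $\sigma=\mu$. Therefore
$$e_m(x,g)\le r(x,g)+\beta\max_{y\in B(x)}\mathbb E\,e_m(y,G).\tag{4}$$

Let $u(x)$ be the upper limit of $e_m(x,g)$ as $(m,g)\to(\infty,f)$. That is, $u=\lim_{\eta\downarrow0}u_\eta$, where
$$u_\eta(x)=\sup\{e_m(x,g):m\ge1/\eta,\ g\in\mathfrak F^{(m)},\ \|g-f\|\le\eta\}.$$
These sets are nonempty by Lemma 4(a). Since $0\le e_m\le2W$, we have $0\le u\le2W$, and for $m\ge1/\eta$,
$$\mathbb E\,e_m(y,G)\le u_\eta(y)+2W(y)\Pr\big(\|G-f\|>\eta\big).$$
By Lemma 4(b), the last probability tends to zero as $(m,g)\to(\infty,f)$. Taking upper limits in (4) therefore gives $u\le\beta\Lambda u_\eta$. Each $B(x)$ is finite, so letting $\eta\downarrow0$ yields
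$$u\le\beta\Lambda u.$$
By Lemma 1, $u=0$, which is the first claim. Together with Lemma 4(a), it gives
$$\sup_\sigma V_m^\sigma(x,f^{(m)})-V_m^\mu(x,f^{(m)})\le2e_m(x,f^{(m)})\to0\quad\text{almost surely.}$$
This is the AME property. ∎

**Remark (payoffs depending on $m$).** In their Appendix B, AJW let the $m$-player game have payoff $\pi_m$. These payoffs converge pointwise to $\pi$, are equicontinuous on $\mathcal A\times\mathfrak F_p$ for each $x$, and satisfy a common growth bound there.

The limit $\pi(\cdot,\cdot,f)$ inherits the growth bound and continuity in $a$, which is all that Lemma 2 needs at the single distribution $f$. Equicontinuity and compactness of $\mathcal A$ give
$$\max_a|\pi_m(x,a,g)-\pi(x,a,f)|\to0\quad\text{as }(m,g)\to(\infty,f).$$
So if $H_v(x,a,g)$ is formed with $\pi_m$ and $H_v(x,a,f)$ with $\pi$, the term $r$ still tends to zero. The rest of the proof is unchanged.
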